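\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\Ii}{{\rm I}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Prob}{Prob}
\newenvironment{alphalist}{\begin{enumerate}[label=\textup{(\alph*)},itemsep=0ex,topsep=.5ex]}{\end{enumerate}}

\begin{document}
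\title{A Tur\'an Law for the Sparseness of MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We determine the exponential order of the proportion of $\F_q$-linear $[m\times n;\delta]$-MRD codes for large matrices of any fixed shape.
Put $k=n-\delta+1$ and $b=\delta-1$.
Suppose that $m\geq rn$, that $m/n$ has a limit in $[r,r+1)$, where $r$ is a positive integer, and that $\min\{k,b\}$ tends to infinity and is $o(n)$.
Then the proportion is
$q^{-(\frac{r+1}{2r}+o(1))kbm^2}$, uniformly in~$q$.
Thus the exponent jumps at every integer value of $m/n$, and block triangular codes account for it.
For codes of fixed rate we obtain bounds of the same form, which agree on an explicit range of parameters.

\section{Introduction}

An MRD code is a space of $m\times n$-matrices over $\F_q$ whose dimension is as large as its rank distance~$\delta$ permits.
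By Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85} there is such a code for every choice of parameters.
It is much harder to say how many there are.

Byrne/Ravagnani~\cite{BR20} and Antrobus/Gluesing-Luerssen~\cite{AGL19} showed that MRD codes are not generic among the codes of their dimension.
Gluesing-Luerssen~\cite{GL20} counted the $[3\times3;3]$-MRD codes, found that their proportion decays like $q^{-3}/3$, and asked for which parameters MRD codes are sparse.
Gruica/Ravagnani~\cite{GR22} proved that they are sparse as $q\to\infty$ whenever $n\geq3$ and $\delta\geq 2$.
The true size of the proportion is the subject of Problem~1 of Gruica et al.~\cite{GRSZ23}.
The known general upper bounds do not improve as $m$ grows, although the logarithm of the number of all codes is quadratic in~$m$.

In this paper we find the leading term of the logarithm of the proportion for a wide range of parameters and over every finite field.
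The answer is suggested by a simple construction.
If $m\geq rn$, one may split the $m$ rows into $r$ groups of nearly equal sizes $m_i\geq n$, choose an MRD code on each group, and join these codes by an arbitrary block triangular parity-check map.
The number of free parameters is proportional to $\sum_{i<j}m_im_j$, the number of edges of a Tur\'an graph.
We prove a matching upper bound for the number of \emph{all} MRD codes.
Under the hypotheses in the abstract,
\[
   \#\{\text{MRD codes}\}=\#\{\text{codes of the same dimension}\}^{\frac12(1-\frac1r)+o(1)}.
\]
So the exponent is $1/4$ for $m=2n$, it is $1/3$ for $m=3n$, and it is constant between consecutive integer values of $m/n$.
This parallels the theorem of Erd\H os/Kleitman/Rothschild~\cite{EKR76} that the number of $K_{r+1}$-free graphs is governed by the $r$-partite ones.
Our result requires both $\delta$ and $n-\delta$ to be large, so it says nothing about semifields.
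For some fixed rates the upper and lower bounds do not meet; see Corollary~\ref{C-Limit}.

The main result is Theorem~\ref{T-Main}.
In Section~\ref{S-Red} we reduce it to Theorem~\ref{T-Check}, which counts parity-check maps of codes close to the Singleton bound and lends itself to induction on~$r$.
The induction has three ingredients.
In Section~\ref{S-Ent} we show that nearly all entropy of a random parity-check map is carried by one subspace~$D$ of the syndrome space.
In Section~\ref{S-Block} we show that, after puncturing, $D$ is essentially the syndrome space of a code with fewer rows.
In Section~\ref{S-Gap} we show that at least about $n$ rows are lost in this step.
Section~\ref{S-Ind} puts these facts together.

\section{Preliminaries and Statement of Main Results}\label{S-Prelim}

Let $2\leq\delta\leq n\leq m$, and put
\[
    k=n-\delta+1,\qquad b=\delta-1,
\]
so that $k+b=n$.
All codes are $\F_q$-linear subspaces of $\F_q^{m\times n}$.
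If all nonzero matrices of a code have rank at least~$\delta$, then its dimension is at most $mk$.
In the case of equality it is an \emph{$[m\times n;\delta]$-MRD code}.
Logarithms are taken to base~$q$.

\begin{defi}\label{D-Exp}
Let $T_q^{m,n,\delta}$ be the set of $mk$-dimensional subspaces of $\F_q^{m\times n}$, and let $\hat T_q^{m,n,\delta}$ be the subset of $[m\times n;\delta]$-MRD codes.
We call $|\hat T_q^{m,n,\delta}|/|T_q^{m,n,\delta}|$ the \emph{proportion} and
\[
    \gamma_q(m,n,\delta)=\frac{\log|\hat T_q^{m,n,\delta}|}{kbm^2}
\]
the \emph{exponent} of the MRD codes.
\end{defi}

The number of $i$-dimensional subspaces of $\F_q^N$ lies between $q^{i(N-i)}$ and $4q^{i(N-i)}$.
Hence the proportion equals $q^{-(1-\gamma)kbm^2}$ up to a factor of~$4$, where $\gamma=\gamma_q(m,n,\delta)$.

Here is the earlier work closest to our results.

\begin{rem}
\begin{alphalist}
\item For fixed $(m,n,\delta)$ and $q\to\infty$, the proportion is $O(q^{-kb+1})$ by \cite[Thm.~5.9]{GR22}.
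Asgarli et al.~\cite{ADKL26} give a geometric approach to such estimates.
The bounds for fixed $q$ and $m\to\infty$ in \cite{AGL19,GR22} are positive constants.
All of these are compatible with the exponent tending to~$1$.
\item Exact counts are given for $n=\delta=2$ in \cite{AGL19} and for $m=n=\delta=3$ in \cite{GL20}.
Lower bounds for $m=n=\delta$ are derived in \cite{GRSZ23}.
Their sharpness for prime~$n$ rests on a classification of semifields to which Nagy/Zhou~\cite{NZ26} have found counterexamples.
\item In the Hamming metric, Roche-Newton/Warren~\cite{RW20} count $3$-dimensional MDS codes by the container method.
As in that method, we use a small part of a code to restrict the rest.
\end{alphalist}
\end{rem}

For an integer $r\geq1$ set
\[
   c_r=\frac12\Big(1-\frac1r\Big).
\]

\begin{theo}\label{T-Main}
Let $r\geq1$ be an integer.
\begin{alphalist}
\item If $m\geq rn$, then $\gamma_q(m,n,\delta)\geq c_r-r/(8m^2)$.
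\item For every $\lambda<r+1$ and $\eps>0$ there is a number $N_0$ such that
\[
   \gamma_q(m,n,\delta)\leq c_r+\eps
\]
for all prime powers $q$ and all $(m,n,\delta)$ with $\min\{k,b\}\geq N_0$ and $m\leq\lambda\max\{k,b\}$.
\end{alphalist}
\end{theo}

Part~(a) is elementary, and the substance of the theorem is Part~(b).
Since $N_0$ does not depend on~$q$, the theorem applies to binary codes of growing size and also to fixed large parameters with $q\to\infty$.
Taking $r=\lfloor\lambda\rfloor$ in~(a) and $r=\lfloor\lambda/\rho\rfloor$ in~(b) gives the following.

\begin{cor}\label{C-Limit}
Consider a sequence of parameters $(q,m,n,\delta)$ with $k,b\to\infty$, $m/n\to\lambda<\infty$, $m\geq\lfloor\lambda\rfloor n$, and $\max\{k,b\}/n\to\rho$. Then
\[
    c_{\lfloor\lambda\rfloor}-o(1)\leq\gamma_q(m,n,\delta)\leq c_{\lfloor\lambda/\rho\rfloor}+o(1).
\]
Suppose that $\lfloor\lambda/\rho\rfloor=\lfloor\lambda\rfloor=r$, which is automatic if $\min\{k,b\}=o(n)$. Then
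\[
   \frac{|\hat T_q^{m,n,\delta}|}{|T_q^{m,n,\delta}|}=q^{-\left(\frac{r+1}{2r}+o(1)\right)kbm^2}.
\]
\end{cor}

For instance, if $m=2n$, the exponent tends to $1/4$ for every fixed rate $k/n$ below $1/3$ or above~$2/3$.
Since $\rho\geq1/2$, at every rate the exponent lies asymptotically between $\frac12-\frac{1}{2\lfloor\lambda\rfloor}$ and $\frac12-\frac1{4\lambda}$.
There are only $q^{O(m^2)}$ linear isometries, so the same exponents hold for the number of isometry classes.

The induction requires a larger class of codes.
We identify $d\times n$-matrices with elements of $E\otimes W$, where $\dim E=n$ and $\dim W=d$.

\begin{defi}\label{D-Check}
Let $1\leq l\leq n$.
A linear map $A:E\otimes W\to\Sigma$ is an \emph{$l$-check map} if its kernel contains no nonzero tensor of rank at most~$l$.
Equivalently, $A$ is injective on $P\otimes W$ for every $l$-dimensional subspace $P\subseteq E$.
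The nonnegative integer $\dim\Sigma-ld$ is the \emph{defect} of~$A$.
\end{defi}

The $[m\times n;\delta]$-MRD codes are precisely the kernels of the $b$-check maps of defect~$0$ with $d=m$.

\begin{theo}\label{T-Check}
Let $r\geq1$ be an integer, $\lambda<r+1$, and $\eps_0>0$.
There exist $\zeta>0$ and $l_0$ such that for every $l\geq l_0$ there is an $n_0$ with the following property.
For all $q$, if $\dim E=n\geq n_0$, $\dim W=d\leq\lambda n$, and $\dim\Sigma\leq ld+\zeta ln$, then the number of $l$-check maps $E\otimes W\to\Sigma$ is at most
\[
    q^{\,ln(c_rd^2+\eps_0n^2)}.
\]
\end{theo}

\section{Reduction Step: Proof of Theorem~\ref{T-Main}}\label{S-Red}

We first describe puncturing in terms of check maps.
Let $A$ be an $l$-check map and $P\subseteq E$ a subspace of dimension $l-j$, where $1\leq j\leq l$.
Put $\Sigma_P=\Sigma/A(P\otimes W)$, and let
\[
    A_P:(E/P)\otimes W\longrightarrow\Sigma_P
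\]
be the induced map.
The image in $\Sigma_P$ of a subspace $D\subseteq\Sigma$ is denoted by $D_P$.

\begin{lemma}\label{L-Punct}
\begin{alphalist}
\item $A_P$ is a $j$-check map with the same defect as~$A$.
\item Let $p_1,\ldots,p_l\in E$ be linearly independent, let the $j$-element sets $I_1,\ldots,I_v$ cover $\{1,\ldots,l\}$, and put $P_i=\langle p_h\mid h\notin I_i\rangle$.
Then $A$ is determined by the spaces $A(P_i\otimes W)$ and the maps $A_{P_i}$.
\end{alphalist}
\end{lemma}

\begin{proof}
(a) A tensor of rank at most $j$ in $\ker A_P$ lifts to a tensor of rank at most $j+(l-j)$ in $\ker A$.
Moreover, $\dim\Sigma_P=\dim\Sigma-(l-j)d$.
\\
(b) The map $A$ is injective on $\langle p_1,\ldots,p_l\rangle\otimes W$, and therefore $\bigcap_iA(P_i\otimes W)=0$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T-Main}, assuming Theorem~\ref{T-Check}.}
Let $\dim W=m$, and fix a $b$-dimensional subspace $P_0\subseteq E$.
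Every MRD code is the kernel of exactly one $b$-check map $E\otimes W\to P_0\otimes W$ that is the identity on $P_0\otimes W$.
We call such a map systematic.

(a) We use a triangular variant of the product construction; compare \cite{GOHA03,SKO22}.
Write $W=W_1\oplus\cdots\oplus W_r$, where the dimensions $m_i\geq n$ differ by at most~$1$.
By \cite{Del78} there are systematic $b$-check maps $A_i:E\otimes W_i\to P_0\otimes W_i$.
Define $A$ on $E\otimes W_i$ as $A_i+B_i$, where
\[
   B_i:E\otimes W_i\longrightarrow P_0\otimes(W_1\oplus\cdots\oplus W_{i-1})
\]
is any linear map vanishing on $P_0\otimes W_i$.
For every $b$-dimensional~$P$, the restriction of $A$ to $P\otimes W$ is block triangular with bijective diagonal blocks.
Thus $A$ is a systematic $b$-check map.
This gives $q^{kb\sum_{i<j}m_im_j}$ codes, and $\sum_{i<j}m_im_j\geq c_rm^2-r/8$.

(b) The trace-dual of an $[m\times n;\delta]$-MRD code is an $[m\times n;n-\delta+2]$-MRD code~\cite{Del78}.
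Duality exchanges $k$ and~$b$, so we may assume $k\geq b$.
Apply Theorem~\ref{T-Check} with $\eps_0=\eps/2$, and fix an integer $l\geq l_0$.
Cover a basis of $P_0$ by $\lceil b/l\rceil$ subsets of size~$l$.
By Lemma~\ref{L-Punct}, a systematic $b$-check map is determined by $\lceil b/l\rceil$ maps between fixed spaces.
Each of them is an $l$-check map of defect~$0$ on a tensor product of spaces of dimensions $k+l$ and~$m$.
For large $N_0$ we have $n_0\leq k+l\leq m\leq\lambda(k+l)$, and hence
\[
   \log|\hat T_q^{m,n,\delta}|\leq(b+l)(k+l)(c_r+\eps/2)m^2\leq(c_r+\eps)kbm^2.\tag*{$\square$}
\]

\section{A Subspace Carrying the Entropy}\label{S-Ent}

From now on $n$ is sufficiently large in terms of $l$ and all real parameters.
Constants in $O(\cdot)$ may depend on these parameters, while those in $O_\lambda(\cdot)$ depend only on~$\lambda$.
No constant or threshold depends on~$q$.

We write $\Hh$ for Shannon entropy and $\Ii$ for mutual information, both to base~$q$.
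Besides the chain rule we use submodularity: if $X_0$ is a function of $X_1$ and also of~$X_2$, then $\Hh(X_0)+\Hh(X_1,X_2)\leq\Hh(X_1)+\Hh(X_2)$.
We also use two standard inequalities for random vectors; see \cite{KV83,Tao10,GGMT25}:
\begin{align}
  \Hh(X+Y+Z)-\Hh(X+Y)&\leq\Hh(Y+Z)-\Hh(Y) &&\text{if $X,Y,Z$ are independent},\label{e-KV}\\
  \Hh(X-Y)+\Hh(Z)&\leq\Hh(X+Z)+\Hh(Y+Z) &&\text{if $Z$ is independent of $(X,Y)$}.\label{e-Tri}
\end{align}

The first lemma plays the role of a Freiman--Ruzsa theorem.
It is weaker than the one in~\cite{GGMT25}, but it is uniform in~$q$.

\begin{lemma}\label{L-Lin}
Let $\xi$ be a random vector in $\Sigma$, let $\varphi:V\to\Sigma$ be a random linear map, and let $v\in V$ be uniform, all three independent.
Put
\[
   \alpha=\Hh(\xi+\varphi(v)\mid v)-\Hh(\xi),\qquad \beta=\Hh(\xi_1+\xi_2)-\Hh(\xi),
\]
where $\xi_1,\xi_2$ are independent copies of~$\xi$.
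For every $\theta>0$ there is a subspace $D\subseteq\Sigma$ such that $\dim D\leq\Hh(\xi)+\theta\dim\Sigma$ and
\[
   \Hh(\varphi\bmod D)\leq\alpha+\Big(1+\frac{\alpha+3\beta}{\theta}\Big)(\dim V+\dim\Sigma).
\]
\end{lemma}

\begin{proof}
For a subspace $X\subseteq\Sigma$ put $f(X)=\Hh(\xi+u_X)-\Hh(\xi)$, where $u_X$ is uniform on~$X$ and independent of~$\xi$.
By~\eqref{e-KV} we have $f(X+X')\leq f(X)+f(X')$.
Choose $D$ so as to maximize $\theta\dim D-f(D)$.
Comparison with the zero space gives $\dim D\leq\Hh(\xi+u_D)\leq\Hh(\xi)+\theta\dim D$.
Comparison with $X+D$ gives
\begin{equation}\label{e-max}
   \theta\dim\big((X+D)/D\big)\leq f(X)\quad\text{for all }X.
\end{equation}

Let $y=\xi+\varphi(v)$, and let $(\xi',\varphi')$ be a conditionally independent copy of $(\xi,\varphi)$ given $(v,y)$.
Then $\Ii(\varphi;v,\varphi')\leq\Ii(\varphi;v,y)=\alpha$.
Since $v$ and $\varphi'$ are independent, this implies
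\[
   \Ii(\varphi;\varphi')\leq\alpha\quad\text{and}\quad\Ii(v;\varphi,\varphi')\leq\alpha.
\]
Put $\Delta=\varphi-\varphi'$, so that $\Delta(v)=\xi'-\xi$.
Take $\xi_1,\xi_2$ independent of all these variables.
By \eqref{e-Tri} and~\eqref{e-KV},
\[
   \Hh(\xi_1+\Delta(v))\leq\Hh(\xi_1+\xi'+\xi_2)+\Hh(\xi+\xi_2)-\Hh(\xi_2)\leq\Hh(\xi)+3\beta .
\]
Let $X=\Delta(V)$.
Conditionally on~$\Delta$, apply \eqref{e-KV} to $\xi_1,\Delta(v),u_X$.
This gives
\[
   \Hh(\xi_1+u_X\mid\Delta)-\Hh(\xi_1+\Delta(v)\mid\Delta)\leq\Ex\dim X-\Hh(\Delta(v)\mid\Delta)\leq\dim V-\Hh(v\mid\Delta)\leq\alpha .
\]
Thus $\Ex f(X)\leq\alpha+3\beta$, and by~\eqref{e-max} the map $\Delta\bmod D$ has mean rank at most $(\alpha+3\beta)/\theta$.
The rank has entropy at most $\dim V$, and there are at most $q^{i(\dim V+\dim\Sigma)}$ maps of rank~$i$.
The claim now follows from $\Hh(\varphi\bmod D)\leq\Ii(\varphi;\varphi')+\Hh(\Delta\bmod D)$.
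\end{proof}

\begin{nota}\label{N-Set}
Fix $\lambda\geq1$, $0<\eps<1/10$, and~$l$.
Let $\dim E=n$, $3\eps n\leq d=\dim W\leq\lambda n$, and $\dim\Sigma\leq2\lambda ln$.
Fix a subspace $E_0\subseteq E$ of dimension $\lceil\eps n\rceil$.
For a linear map $A:E\otimes W\to\Sigma$ we denote its restriction to $E_0\otimes W$ by~$F$.
\end{nota}

The next result says that a random map has little entropy modulo a suitable subspace~$D$, while on a block of linear size it is almost uniformly distributed along~$D$.
No distance property is assumed.

\begin{prop}\label{P-Ent}
In the setting of Notation~\ref{N-Set}, let $A$ be a random linear map whose distribution is invariant under $\GL(E)\times\GL(W)$.
There exist an integer $a\in[\eps n,2\eps n]$, a subspace $D\subseteq\Sigma$ which is a function of~$A$, and a random variable~$Z$ with the following properties.
The variable $Z$ determines $F$, $D$, and $a$-dimensional subspaces $E_*\subseteq E$ and $W_*\subseteq W$ with $E_*\cap E_0=0$.
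If $G$ denotes the restriction of $A$ to $E_*\otimes W_*$, then
\begin{alphalist}
\item $\Hh(D,\,A\bmod D)=O_\lambda(\eps ln^3)$,
\item $\Hh(G\mid Z,\,G\bmod D)\geq a^2\,\Ex\dim D-O(n^{8/3})$.
\end{alphalist}
\end{prop}

\begin{proof}
An \emph{$x$-box} is given by vectors $e_1,\ldots,e_x$ that are linearly independent modulo~$E_0$ and by linearly independent vectors $w_1,\ldots,w_x\in W$.
Its \emph{entries} are the vectors $A(e_i\otimes w_j)$.
By invariance, the entropy of one entry, given $F$ and all other entries, is a number $h(x)$ depending only on~$x$.
It is nonincreasing and $O(n)$.
Put $\tau=\lceil n^{2/3}\rceil$.
By the pigeonhole principle we may fix $x\in[\eps n+\tau,2\eps n]$ with
\[
    h(x-\tau-1)-h(x+1)=O(\tau).
\]
Put $h=h(x)$ and $a=x-\tau$.
Fix an $x$-box, and write $E_{(i)}=\langle e_1,\ldots,e_i\rangle$ and $W_{(i)}=\langle w_1,\ldots,w_i\rangle$.

\smallskip\noindent
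\emph{Step 1: Construction of $D$.}
Let $s_i=A(e_x\otimes w_i)$.
Let $K_i$ consist of $F$, the restriction of $A$ to $E_{(x-1)}\otimes W_{(x)}$, and $s_1,\ldots,s_i$.
By invariance,
\[
   g(i)=\Hh\big(A(e_x\otimes w)\mid K_i\big)
\]
has the same value for all $w\in W_{(x)}\setminus W_{(i)}$.
It is nonincreasing in $i$, and $h\leq g(i)\leq h(i+1)$.
So there is an $i$ with $x-\tau<i\leq x-\tau/2$ and $g(i-1)-g(i)=O(1)$.

Put $V=\langle w_{i+1},\ldots,w_x\rangle$ and $\varphi(v)=A(e_x\otimes v)$ for $v\in V$.
Let $\xi$ be a copy of $s_x$ that is conditionally independent of $A$ given~$K_i$.
Fix $v\neq0$, and consider the two pairs
\[
    \big(\xi,\ \varphi(v)\big)\quad\text{and}\quad\big(\xi+s_i,\ \varphi(v)-s_i\big).
\]
Given $K_{i-1}$, each of the four components has entropy $g(i-1)$, and their joint entropy is $g(i-1)+2g(i)$.
Each pair determines $\xi+\varphi(v)$.
Submodularity therefore yields
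\[
    \Hh(\xi+\varphi(v)\mid K_i)\leq3g(i-1)-2g(i)=g(i)+O(1).
\]
Apply Lemma~\ref{L-Lin} with $\theta=n^{-1/3}$, conditionally on each value of~$K_i$.
The last inequality shows that $\alpha$ and $\beta$ have mean $O(1)$; for $\beta$ take $v=w_x$.
We obtain a subspace $D$, which is a function of~$K_i$, with
\begin{equation}\label{e-dimD}
    \Ex\dim D\leq h+O(\tau)
\end{equation}
and $\Hh(\varphi\bmod D\mid K_i)=O(n^{4/3})$.
As $\dim V\geq\tau/2$, the chain rule gives an index $j>i$ with $\Hh(s_j\bmod D\mid K_{j-1})=O(\tau)$.
Exchange the names of $w_j$ and~$w_x$.
Let $s=A(e_x\otimes w_x)$, and let $M$ consist of $F$ and all entries of the box other than~$s$.
Then $D$ is a function of~$M$, and $\Hh(s\bmod D\mid M)=O(\tau)$.

\smallskip\noindent
\emph{Step 2: Transfer to other entries.}
Let $M^+$ be either $M$, or $F$ together with all entries other than $s$ of an $(x+1)$-box extending our box.
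Then
$\Hh(s\mid M^+,\,s\bmod D)\geq h(x+1)-O(\tau)=h-O(\tau)$.
Suppose that $s'$ and $K$ are random variables such that $s'-s$ and $K$ are functions of $M^+$ and $\Hh(s'\mid K)\leq h+O(\tau)$.
Then
\begin{equation}\label{e-transfer}
   \Hh(s'\bmod D\mid K,D)\leq\Hh(s'\mid K)-\Hh(s\mid M^+,\,s\bmod D)\leq O(\tau).
\end{equation}

\smallskip\noindent
\emph{Step 3: Proof of \textup{(a)}.}
Let $Y$ be the restriction of $A$ to $(E_0+E_{(x)})\otimes W+E\otimes W_{(x)}$.
It determines~$D$ and has entropy $O_\lambda(\eps ln^3)$.
Let $e\notin E_0+E_{(x)}$ and $w\notin W_{(x)}$, and define $M^+$ by adjoining $e$ and $w$ to the box.
Consider also the $x$-box obtained by replacing $e_x$ with $e_x+e$ and $w_x$ with $w_x+w$.
Let $s'=A((e_x+e)\otimes(w_x+w))$, and let $K$ consist of $F$ and the other entries of this box.
Then \eqref{e-transfer} applies.
Since $K$ and $s'-A(e\otimes w)$ are functions of~$Y$, we get
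$\Hh(A(e\otimes w)\bmod D\mid Y)=O(\tau)$.
Summing over $O(n^2)$ basis tensors proves~(a).

\smallskip\noindent
\emph{Step 4: Proof of \textup{(b)}.}
Choose ordered bases $(e_i')$ of $E_{(x)}$ and $(w_j')$ of $W_{(x)}$ uniformly and independently of~$A$.
Let $Z$ consist of $F$, $D$, and these bases.
Put $E_*=\langle e_1',\ldots,e_a'\rangle$, $W_*=\langle w_1',\ldots,w_a'\rangle$, and $s_{ij}=A(e_i'\otimes w_j')$.
Let $M_*$ be the family of all $s_{ij}$ with $i,j\leq a$ and $(i,j)\neq(a,a)$.
We claim that
\begin{equation}\label{e-two}
   \Hh(s_{aa}\mid Z,M_*)\geq h-O(\tau),\qquad \Hh(s_{aa}\bmod D\mid Z,M_*)=O(\tau).
\end{equation}
Permuting the random bases does not change their distribution.
So these two entropies keep their values if we use any other entry of any $a\times a$-subarray of $(s_{ij})$.

Consider the $\tau^2$ entries with $i,j>a$.
Given $F$, the bases, and the remaining entries, they have joint entropy at least $\tau^2h$.
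Conditioning also on $D$ lowers this by at most $\Hh(D)=O(n^2)$.
Each of these entries is the only unknown entry in the subarray with rows $1,\ldots,a-1,i$ and columns $1,\ldots,a-1,j$.
Hence $\tau^2\Hh(s_{aa}\mid Z,M_*)\geq\tau^2h-O(n^2)$, which proves the first claim.

For the second claim, fix the bases and put $L=\langle e_1',\ldots,e_{a-1}'\rangle$ and $L'=\langle w_1',\ldots,w_{a-1}'\rangle$.
We may assume $L\not\subseteq E_{(x-1)}$ and $L'\not\subseteq W_{(x-1)}$, since the other bases have total probability at most $2q^{1-a}$.
Choose
\[
   e\in(e_a'+L)\cap(e_x+E_{(x-1)}),\qquad w\in(w_a'+L')\cap(w_x+W_{(x-1)}).
\]
Form an $(a-1)$-box from $e$, $w$, and bases of $L\cap E_{(x-1)}$ and $L'\cap W_{(x-1)}$.
Let $s'=A(e\otimes w)$, and let $K$ consist of $F$ and the other entries of this box.
Then $\Hh(s'\mid K)=h(a-1)$, and both $K$ and $s'-s$ are functions of~$M$.
So \eqref{e-transfer} applies.
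Since $K$ and $s'-s_{aa}$ are functions of $(F,M_*)$, the second claim follows.

By~\eqref{e-two}, each of the $a^2$ entries of $G$ has entropy at least $h-O(\tau)$, given $Z$, its own residue modulo~$D$, and the other entries of~$G$.
The chain rule and \eqref{e-dimD} now give~(b).
\end{proof}

\section{Finding a Triangular Block}\label{S-Block}

We now show that, after puncturing, an arbitrary subspace of the syndrome space belongs to a subcode that is again close to the Singleton bound.

\begin{defi}\label{D-Block}
Let $A:E\otimes W\to\Sigma$ be an $l$-check map, $D\subseteq\Sigma$ a subspace, and $P\subseteq E$ a subspace of dimension $l-j$.
An \emph{$\eta$-block of $(A,D)$ at $P$} is a triple of subspaces $E'\subseteq E/P$, $W'\subseteq W$, and $D_P\subseteq D'\subseteq\Sigma_P$ such that $A_P(E'\otimes W')\subseteq D'$ and
\[
   \codim E'\leq\eta n,\qquad\dim(D'/D_P)\leq\eta n,\qquad\dim D'\leq j\dim W'+\eta jn .
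\]
\end{defi}

We need the fact that slice rank is bounded linearly by analytic rank.
It is due to Adiprasito et al.~\cite{AKZ21} and Cohen/Moshkovitz~\cite{CM22}.
We quote the version of Lampert, which holds over every finite field.

\begin{theo}[\mbox{\cite[Thm.~1.2]{Lam25}}]\label{T-Slice}
Let $f:V_1\times V_2\to V_3$ be a bilinear map over $\F_q$ that vanishes on a fraction $q^{-\alpha}$ of all pairs.
Then there are subspaces $V_i'\subseteq V_i$ with $f(V_1'\times V_2')\subseteq V_3'$ and
\[
   \codim V_1'+\codim V_2'+\dim V_3'\leq5\alpha+4\log(\alpha+1)+29\leq11\alpha+29 .
\]
\end{theo}

\begin{prop}\label{P-Block}
For $\lambda\geq1$ and $0<\eta<1$ there is a $\zeta\in(0,\eta]$ with the following property.
Let $l\geq1/\zeta$, let $n$ be sufficiently large, and let $d\leq\lambda n$.
Let $A$ be an $l$-check map of defect at most $\zeta ln$, and let $D\subseteq\Sigma$ be a subspace.
Then there is an integer $j\in[\zeta l/\eta,\,\eta l]$ such that $(A,D)$ has an $\eta$-block at all but at most a fraction $\eta$ of the $(l-j)$-dimensional subspaces~$P$.
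\end{prop}

\begin{proof}
Let $u\geq1/\eta$ be a large integer, and put $\zeta=u^{-u-1}/2$.
For $0\leq i\leq l$ let $\kappa_i$ be the mean dimension of $D\cap A(P\otimes W)$ over all $P$ of dimension $l-i$.
Put $\rho_i=\kappa_{i-1}-\kappa_i$.
If $\dim(P+P')\leq l$, then $A(P\otimes W)\cap A(P'\otimes W)=A((P\cap P')\otimes W)$.
Taking for $P,P'$ two random distinct hyperplanes of a random subspace of dimension $l-i+1$, we obtain $\kappa_{i-1}+\kappa_{i+1}\geq2\kappa_i$.
Thus
\[
    d\geq\rho_1\geq\rho_2\geq\cdots\geq\rho_l\geq0 .
\]
Put $l_t=\lfloor l/u^t\rfloor$.
There is a $t\in\{1,\ldots,u\}$ with $\rho_{l_{t+1}}-\rho_{l_t}\leq d/u$, and we take $j=l_t$.
Then $\zeta lu\leq j\leq l/u$ and $1\leq l_{t+1}\leq j/u$.
In particular $\rho_{j-1}-\rho_j\leq d/u$.
Let $P$ be a random subspace of dimension $l-j$.
Since $\dim D-\kappa_0$ is at most the defect,
\begin{equation}\label{e-DP}
   \Ex\dim D_P=\dim D-\kappa_j\leq\zeta ln+\rho_1+\cdots+\rho_j\leq j\rho_j+O_\lambda(jn/u).
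\end{equation}

For nonzero $p\in E/P$ put $W(p)=\{w\in W\mid A_P(p\otimes w)\in D_P\}$.
Let $p,p'$ be random and linearly independent.
Then $W(p)$, $W(p')$, and $W(p+p')$ each have mean dimension $\rho_j$, while
\[
   \{(w,w')\in W^2\mid A_P(p\otimes w+p'\otimes w')\in D_P\}
\]
has mean dimension $\rho_j+\rho_{j-1}$.
The latter space contains $W(p)\oplus W(p')$ and the diagonal copy of $W(p+p')$.
These two meet in the diagonal copy of $W(p)\cap W(p')$.
Consequently
\[
    \Ex\dim\big(W(p)/(W(p)\cap W(p'))\big)\leq\rho_{j-1}-\rho_j\leq d/u .
\]
The dimension on the left is the rank of $w\mapsto A_P(p'\otimes w)\bmod D_P$ on $W(p)$, and this rank is zero for $p'\in\langle p\rangle$.

For each $(P,p)$, apply Theorem~\ref{T-Slice} to the bilinear map $(E/P)\times W(p)\to\Sigma_P/D_P$ induced by~$A_P$.
By Jensen's inequality its parameter $\alpha$ has mean at most $d/u$.
We obtain $E'$, $W'\subseteq W(p)$, and $D'\supseteq D_P$ with $A_P(E'\otimes W')\subseteq D'$ such that
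\[
    c=\codim E'+\dim(W(p)/W')+\dim(D'/D_P)
\]
has mean $O_\lambda(n/u)$.
If $\dim E'<j$, then $c\geq n/2$.
In that case we use the triple $(E/P,0,D_P)$ instead, which increases $c$ by a factor of at most $2\lambda$.
Now $\dim E'\geq j$ in all cases, and since $A_P$ is a $j$-check map,
\[
    0\leq\dim D'-j\dim W'\leq\dim D_P-j\dim W(p)+jc .
\]
By~\eqref{e-DP} the right hand side has mean $O_\lambda(jn/u)$.
Markov's inequality shows that $(E',W',D')$ is an $\eta$-block with probability $1-O_\lambda(1/(u\eta))$.
This is at least $1-\eta$ for large~$u$.
\end{proof}

\section{The Size of the Block}\label{S-Gap}

For a block triangular MRD code, each diagonal block is a check map of defect zero, and the Singleton bound forces it to have at least $n$ rows.
This argument fails for $\eta$-blocks, because the induced map on $E'\otimes(W/W')$ need not be a check map.
We show instead that a block missing fewer than $(1-\eps)n$ rows is incompatible with the near-uniformity in Proposition~\ref{P-Ent}(b).

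Consider the setting of Notation~\ref{N-Set}, and put $\theta=\eps^2/200$.
To an integer $j$ we attach
\[
    J=\lfloor\theta j/(20\lambda)\rfloor,\qquad t=\lfloor\eps J/8\rfloor .
\]
Fix $j_0$ and $\eta_0>0$, depending only on $\lambda$ and~$\eps$, such that for all $j\geq j_0$
\begin{equation}\label{e-const}
    J\geq10^6\eps^{-4},\qquad t\geq\eps J/10,\qquad\eta_0j\leq\theta J/10 .
\end{equation}

\begin{defi}\label{D-Wide}
Let $A$ be an $l$-check map and $D\subseteq\Sigma$ a subspace.
The pair $(A,D)$ is \emph{wide} if there are an integer $j\in[j_0,l]$ and an $(l-j)$-dimensional subspace $P$ such that $A$ has defect at most $\eta_0jn$ and $(A,D)$ has an $\eta_0$-block at $P$ with $\dim W'\geq d-(1-\eps)n$.
\end{defi}

\begin{prop}\label{P-Gap}
Let $E_*\subseteq E$ and $W_*\subseteq W$ have dimension $a\in[\eps n,2\eps n]$, with $E_*\cap E_0=0$.
Write $G$ for the restriction of $A$ to $E_*\otimes W_*$.
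Among the wide pairs $(A,D)$ with prescribed $D$, $F$, and $G\bmod D$, at most $q^{a^2\dim D-n^3}$ different maps $G$ occur.
\end{prop}

\begin{proof}
Let $(A,D)$ be wide, and choose $j$, $P$, and $(E',W',D')$ as in Definition~\ref{D-Wide}.
Write $B=A_P$ and $\bar E=E/P$.
Let $U$ be the intersection of $E'$ with the image of $E_0$ in~$\bar E$.
Then $\dim U\geq\eps n/2$.
A functional $y\in\Sigma_P^*$ defines a bilinear form $y(e,w)=y(B(e\otimes w))$ on $\bar E\times W$.
Its restriction to $E'\times W'$ depends only on $y|_{D'}$.

We begin with a counting estimate.
Let $X\subseteq K\subseteq\bar E$ be subspaces with $\dim X=j-J$ and $\dim K\geq\mu+j$, where $\mu\geq0$.
Then
\begin{equation}\label{e-count}
   \big|\{y\in\Sigma_P^*\mid y(X,W)=0,\ \rk(y|_{K\times W})\leq\mu\}\big|\leq4q^{J\mu+\eta_0jn}.
\end{equation}
Indeed, choose a random $j$-dimensional space $X'$ with $X\subseteq X'\subseteq K$.
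Each of these functionals satisfies $y(X',W)=0$ with probability at least $q^{-J\mu}/4$.
On the other hand, $B(X'\otimes W)$ has codimension at most $\eta_0jn$.
If $K\subseteq E'$, the same proof gives \eqref{e-count} with $(D',W')$ in place of $(\Sigma_P,W)$.

\smallskip\noindent
\emph{Step 1: Removing the functionals that vanish on $D'$.}
For a subspace $Q\subseteq W$ and a $(j-J)$-dimensional subspace $X\subseteq U$ put
\[
    N(X)=\{y\in\Sigma_P^*\mid y(X,W)=0,\ y(\bar E,Q)=0\}.
\]
Call $X$ \emph{admissible} if at most $q^{\theta Jn}$ elements of $N(X)$ vanish on~$D'$.
We show that for some $Q$ of dimension at most $J-t$, at least a fraction $\eps/16$ of the spaces $X$ are admissible.
Let $Q$ be spanned by independent uniform vectors $w_1,\ldots,w_{J-t}\in W$.
It suffices to show that each fixed $X$ is admissible with probability at least $\eps/16$.
The argument is an averaged form of the one used by Flanders~\cite{Fla62} for spaces of matrices of bounded rank.

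Let $\cY_0$ be the space of all $y$ with $y(D')=0$ and $y(X,W)=0$.
Take a $J$-dimensional space $X_1\subseteq E'$ with $X_1\cap X=0$.
The elements of $\cY_0$ vanish on $B(X\otimes W+X_1\otimes W')$, which has dimension $(j-J)d+J\dim W'$.
Hence
\[
    \dim\cY_0\leq J(d-\dim W')+\eta_0jn\leq(1-\eps/2)Jn .
\]
Let $\cY_i$ consist of the $y\in\cY_0$ with $y(\cdot,w_1)=\cdots=y(\cdot,w_i)=0$.
For a space $\cZ$ of functionals write $\cZ(w)=\{y(\cdot,w)\mid y\in\cZ\}\subseteq\bar E^*$.
Let $w,w'\in W$ be further independent uniform vectors, and put $\nu_i=\Ex\dim\cY_i(w)$.
The numbers $\nu_i\leq n$ are nonincreasing, and their sum is at most $\dim\cY_0$.
Since $J-2t\geq(1-\eps/4)J$, there is an $i$ with $J-2t\leq i<J-t$ such that
\[
    \nu_i\leq(1-\eps/4)n\quad\text{and}\quad\nu_i-\nu_{i+1}\leq n/t .
\]
Put $\cZ=\cY_i$.
The image of $\cZ$ in $\cZ(w)\oplus\cZ(w')$ has mean codimension $\nu_i-\nu_{i+1}$.
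Adding the two components shows that $\cZ(w+w')$ has mean codimension at most $n/t$ in $\cZ(w)+\cZ(w')$.
The spaces $\cZ(w+w')$ and $\cZ(w)$ have the same mean dimension, so the same bound holds for $\cZ(w)$.
Let $K\subseteq\bar E$ be the annihilator of $\cZ(w)$.
Then $X\subseteq K$, and
\[
    \Ex\dim K\geq\eps n/4-l,\qquad\Ex\dim\big(\cZ(w')|_K\big)\leq n/t .
\]
The first inequality implies that $\dim K\geq\eps n/10$ with probability at least $\eps/8$.
Put $\sigma=16n/(\eps t)$, so that $\sigma\leq160n/(\eps^2J)$.
By Markov's inequality, with probability at least $\eps/16$ over $w_1,\ldots,w_i,w$ we have both $\dim K\geq\eps n/10$ and $\Ex_{w'}\dim(\cZ(w')|_K)\leq\sigma$.
In this event,
\[
    \Ex_{y\in\cZ}\,q^{-\rk(y|_{K\times W})}=\Prob_{y,w'}\big(y(K,w')=0\big)=\Ex_{w'}\,q^{-\dim(\cZ(w')|_K)}\geq q^{-\sigma}.
\]
So at least $q^{-\sigma}|\cZ|/2$ elements of $\cZ$ have rank at most $\sigma+1$ on $K\times W$.
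By \eqref{e-count} and~\eqref{e-const},
\[
    \dim\cZ\leq3+\sigma+J(\sigma+1)+\eta_0jn\leq400\eps^{-2}n+\theta Jn/10\leq\theta Jn .
\]
Thus $X$ is admissible.
From now on we fix a suitable~$Q$.

\smallskip\noindent
\emph{Step 2: An exceptional set of syndromes.}
Let $\omega(y)$ be the fraction of the admissible $X$ with $y\in N(X)$.
Fix a nontrivial additive character $\chi$ of $\F_q$, and put
\[
    \Phi(s)=\sum_{y\in\Sigma_P^*}\omega(y)\chi(y(s))\quad\text{for }s\in\Sigma_P .
\]
By orthogonality, $\Phi$ is supported on the union of the spaces $B(X\otimes W+\bar E\otimes Q)$.
The tensors in $X\otimes W+\bar E\otimes Q$ have rank at most $(j-J)+(J-t)=j-t$.
Since $B$ is a $j$-check map,
\begin{equation}\label{e-zero}
    \Phi(B(R))=0\quad\text{if }\rk R\leq t\text{ and }R\notin U\otimes W+\bar E\otimes Q .
\end{equation}
Call $y$ \emph{low} if its rank on $U\times W'$ is at most $\theta n$, and \emph{high} otherwise.
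Split $\Phi=\Phi_0+\Phi_1$ into the sums over the low and the high functionals.
Both parts are real.

Let $X$ be admissible.
By \eqref{e-count} for $(D',W')$ and $K=U$, the low elements of $N(X)$ have at most $4q^{J\theta n+\eta_0jn}$ different restrictions to~$D'$.
Each restriction occurs at most $q^{\theta Jn}$ times.
Hence
\begin{equation}\label{e-low}
    |\Phi_0(s)|\leq q^{3\theta Jn}\quad\text{for all }s .
\end{equation}

For the high part, note that $\dim N(X)\leq Jd+\eta_0jn\leq\theta jn/10$.
In particular $\sum_y\omega(y)\leq q^{\theta jn/10}$.
Group the high functionals into classes according to their restriction to~$D'$.
A class can meet $N(X)$ only if $X$ lies in the left kernel of the corresponding form on $U\times W'$.
This holds for a fraction at most $q^{-(j-J)\theta n}$ of all~$X$.
So the sum of $\omega$ over one class is at most $(16/\eps)q^{-(j-J)\theta n+\theta jn/10}$.
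By Parseval's identity, the mean of $\Phi_1^2$ on any coset of $D'$ is therefore at most
$(16/\eps)q^{-(j-J)\theta n+\theta jn/5}$.

Let $S\subseteq\Sigma$ be the preimage of $\{s\in\Sigma_P\mid|\Phi_1(s)|\geq1/2\}$.
Since $\dim(D'/D_P)\leq\eta_0n$, we obtain
\begin{equation}\label{e-sparse}
    \frac{|S\cap(s+D)|}{|D|}\leq\frac{64}{\eps}\,q^{\eta_0n-(j-J)\theta n+\theta jn/5}\leq q^{-\theta jn/2}\quad\text{for all }s\in\Sigma .
\end{equation}

\smallskip\noindent
\emph{Step 3: Many syndromes are exceptional.}
Let $R=\sum_{i=1}^te_i\otimes v_i$, with independent uniform $e_i\in E_*$ and $v_i\in W_*$, and let $\bar R$ be its image in $\bar E\otimes W$.
Every bilinear form $f$ on $E_*\times W_*$ satisfies $\Ex\chi(f(R))=q^{-t\rk f}>0$.
The zero functional is low and $\omega(0)=1$, so $\Ex\,\Phi_0(B(\bar R))\geq1$.
With~\eqref{e-low} this gives
\begin{equation}\label{e-pos}
    \Prob\big(\Phi_0(B(\bar R))\geq1/2\big)\geq\tfrac12q^{-3\theta Jn}.
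\end{equation}
Let $\cU\subseteq E_*\otimes W_*$ be a subspace of dimension at most $a^2/8$.
At most $q^{a^2/2}$ forms have rank at most $a/4$, and hence
\[
    \Prob(R\in\cU)=\Ex_{f\in\cU^\perp}\,q^{-t\rk f}\leq q^{-ta/4}+q^{-3a^2/8}.
\]
As $ta/4\geq5\theta Jn$, this is smaller than the probability in~\eqref{e-pos}.

Let $\cU_0$ be the space of tensors in $E_*\otimes W_*$ whose image lies in $U\otimes W+\bar E\otimes Q$.
It is contained in $(E_*\cap(E_0+P))\otimes W_*+E_*\otimes(W_*\cap Q)$, so it has dimension $O(n)$.
Put $M=\lfloor a^2/10\rfloor$.
We can now choose, one after another, tensors $R_1,\ldots,R_M\in E_*\otimes W_*$ of rank at most~$t$ that are linearly independent modulo $\cU_0$ and satisfy $\Phi_0(B(\bar R_i))\geq1/2$.
By~\eqref{e-zero} we have $\Phi_1(B(\bar R_i))\leq-1/2$, and so $G(R_i)\in S$ for all~$i$.

\smallskip\noindent
\emph{Step 4: Counting.}
The set $S$ is determined by $F$ together with $j,P,Q,E',W',D'$ and the restriction of $A$ to $P\otimes W+E\otimes Q$.
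Given $F$, there are $q^{O(n^2)}$ choices for these data.
There are at most $q^{2taM}$ choices for the tensors $R_i$.
Extend them to a basis of $E_*\otimes W_*$ by a fixed rule.
Since $G\bmod D$ is prescribed, \eqref{e-sparse} leaves at most $q^{\dim D-\theta jn/2}$ values for each $G(R_i)$.
On each other basis element $G$ has at most $q^{\dim D}$ values.
Finally, $2ta\leq\theta jn/20$.
So the number of maps $G$ is at most
\[
    q^{a^2\dim D-M\theta jn/3+O(n^2)}\leq q^{a^2\dim D-n^3},
\]
where we have used $\theta j\geq J\geq10^6\eps^{-4}$.
\end{proof}

\section{Induction Step: Proof of Theorem~\ref{T-Check}}\label{S-Ind}

We use induction on~$r$ and treat the case $r=1$ along the way.
We may assume $\lambda\geq r$.
Fix $\lambda'$ with $\lambda-1<\lambda'<r$, and choose the parameters in the following order.
\begin{enumerate}[label=(\roman*),itemsep=0ex,topsep=.5ex]
\item Take $\eps<1/10$ small in terms of $\eps_0$ and $\lambda$, with $\lambda-1+\eps<\lambda'$.
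This determines $j_0$ and $\eta_0$ in Section~\ref{S-Gap}.
\item If $r\geq2$, let $\zeta'$ and $l_0'$ be given by the theorem for $(r-1,\lambda',\eps)$.
If $r=1$, put $\zeta'=(1-\lambda')/2$ and $l_0'=1$.
\item Take $0<\eta\leq\min\{\eps,\eta_0,\zeta'/2\}$ with $\lambda-1+\eps\leq(1-2\eta)\lambda'$.
\item Let $\zeta$ be given by Proposition~\ref{P-Block}, and take $l_0\geq1/\zeta$ with $\zeta l_0/\eta\geq\max\{j_0,l_0'\}$.
\end{enumerate}
Let $l\geq l_0$, and let $n$ be large.
If $d<3\eps n$, the number of all linear maps $E\otimes W\to\Sigma$ is $q^{O_\lambda(\eps ln^3)}$, which suffices.
So we may assume that we are in the setting of Notation~\ref{N-Set} and that $l$-check maps exist.

Let $A$ be a uniformly random $l$-check map.
Its distribution is invariant under $\GL(E)\times\GL(W)$, so Proposition~\ref{P-Ent} provides $a,D,Z,G$.
Let $\pi$ be the probability that $(A,D)$ is wide.
Conditioning on whether this event occurs and using Proposition~\ref{P-Gap}, we obtain
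\[
    \Hh(G\mid Z,\,G\bmod D)\leq1+a^2\,\Ex\dim D-\pi n^3 .
\]
Hence $\pi=O(n^{-1/3})$ by Proposition~\ref{P-Ent}(b).
Let $q^L$ be the largest number of non-wide pairs $(A,D)$ with prescribed $D$ and $A\bmod D$.
By Proposition~\ref{P-Ent}(a),
\begin{equation}\label{e-HA}
    \Hh(A)\leq\Hh(D,\,A\bmod D)+1+\pi\,O(n^3)+L\leq L+O_\lambda(\eps ln^3).
\end{equation}
It remains to bound~$L$.

Let $(A,D)$ be a non-wide pair, and let $j$ be given by Proposition~\ref{P-Block}.
Then $j\geq\max\{j_0,l_0'\}$, and the defect of $A$ is at most $\eta jn$.
Put $v=\lceil l/j\rceil$, and form $P_1,\ldots,P_v$ as in Lemma~\ref{L-Punct}(b) from random linearly independent vectors $p_1,\ldots,p_l$.
Each $P_i$ is uniformly distributed.
So we can fix the vectors such that there is an $\eta$-block at all but at most $\eta v$ of the~$P_i$.
There are $q^{O(n^2)}$ choices for $j$, the vectors, the spaces $A(P_i\otimes W)$, and the blocks.
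We fix these data and count the possibilities for each~$A_{P_i}$.

Suppose there is a block $(E',W',D')$ at $P=P_i$, and put $n'=\dim E'$ and $d'=\dim W'$.
Then $n'\geq(1-2\eta)n$.
Since the pair is not wide,
\[
    d'<d-(1-\eps)n\leq(\lambda-1+\eps)n\leq\lambda'n' .
\]
The restriction $E'\otimes W'\to D'$ of $A_P$ is a $j$-check map of defect at most $\eta jn\leq\zeta'jn'$.
A complement of $E'\otimes W'$ in $(E/P)\otimes W$ has dimension at most $n(d-d')+\eta nd$.
Moreover, $A_P$ is known modulo $D_P$, and $\dim D_P\leq jd'+\eta jn$.
So, once the restriction is chosen, the logarithm of the number of choices for $A_P$ is at most
\begin{equation}\label{e-rest}
    jn\big(d'(d-d')+O_\lambda(\eps n^2)\big).
\end{equation}

If $r\geq2$, the induction hypothesis allows at most $q^{jn(c_{r-1}d'^2+\eps n^2)}$ restrictions.
We combine this with~\eqref{e-rest} and the identity
\[
    c_{r-1}d'^2+d'(d-d')=c_rd^2-\frac{r}{2(r-1)}\Big(d'-\frac{r-1}{r}\,d\Big)^2 .
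\]
It follows that the logarithm of the number of choices for $A_P$ is at most
\begin{equation}\label{e-one}
    jn\big(c_rd^2+O_\lambda(\eps n^2)\big).
\end{equation}

If $r=1$, then $d'<j$.
For otherwise the restriction would be injective on $E'\otimes Q$ for a $j$-dimensional space $Q\subseteq W'$, which gives the contradiction $jn'\leq\dim D'\leq(\lambda'+\zeta')jn'$.
Hence there are only $q^{O(n^2)}$ restrictions, and \eqref{e-one} follows from \eqref{e-rest} in this case too.

For each of the at most $\eta v$ spaces $P_i$ without a block we use the trivial bound $q^{O_\lambda(jn^3)}$.
Since $vj\leq(1+\eta)l$, Lemma~\ref{L-Punct}(b) gives
\[
    L\leq ln\big(c_rd^2+O_\lambda(\eps n^2)\big).
\]
The number of $l$-check maps is $q^{\Hh(A)}$.
Thus the theorem follows from~\eqref{e-HA} and the choice of~$\eps$.
\hfill$\square$

\section*{Outlook}

Two features of the proof limit its range.
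Firstly, the reduction in Section~\ref{S-Red} punctures the code to length about $\max\{k,b\}$.
Proposition~\ref{P-Gap} then separates consecutive blocks by this length and not by~$n$.
This is the only source of the gap between the two bounds in Corollary~\ref{C-Limit}.
Secondly, we need many tensors of rank less than $\delta$ inside $E_0\otimes W$, although $E_0$ is small.
This forces $\delta$, and by duality $n-\delta$, to be large.
For semifields there are too few such tensors, and a different argument is required.
The lower bound in Theorem~\ref{T-Main}(a) is subject to neither restriction, which leads to the following question.

\medskip
\noindent\textbf{Open Problem:}
Let $r\geq1$ be an integer and $\lambda<r+1$.
Does $\gamma_q(m,n,\delta)\to c_r$ hold as $n\to\infty$ with $rn\leq m\leq\lambda n$, uniformly in $q$ and in $2\leq\delta\leq n$?

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0ex}

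\bibitem{AKZ21} K.~Adiprasito, D.~Kazhdan, and T.~Ziegler.
On the Schmidt and analytic ranks for trilinear forms. arXiv:2102.03659.

\bibitem{AGL19} J.~Antrobus and H.~Gluesing-Luerssen.
Maximal Ferrers diagram codes: constructions and genericity considerations. \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem{ADKL26} S.~Asgarli, L.~Duan, N.~Kaplan, and K.-W.~Lai.
A geometric approach to the density of rank-metric codes. arXiv:2609.21189.

\bibitem{BR20} E.~Byrne and A.~Ravagnani.
Partition-balanced families of codes and asymptotic enumeration in coding theory. \emph{J. Combin. Theory Ser.~A} 171 (2020).

\bibitem{CM22} A.~Cohen and G.~Moshkovitz.
Structure vs.\ randomness for bilinear maps. \emph{Discrete Anal.} 2022, Paper No.~12.

\bibitem{Del78} P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser.~A} 25 (1978).

\bibitem{EKR76} P.~Erd\H os, D.~J.~Kleitman, and B.~L.~Rothschild.
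Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, Accad. Naz. Lincei, 1976.

\bibitem{Fla62} H.~Flanders.
On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.} 37 (1962).

\bibitem{Gab85} E.~M.~Gabidulin.
Theory of codes with maximum rank distance. \emph{Probl. Inf. Transm.} 21 (1985).

\bibitem{GOHA03} E.~M.~Gabidulin, A.~V.~Ourivski, B.~Honary, and B.~Ammar.
Reducible rank codes and their applications to cryptography. \emph{IEEE Trans. Inform. Theory} 49 (2003).

\bibitem{GL20} H.~Gluesing-Luerssen.
On the sparseness of certain linear MRD codes. \emph{Linear Algebra Appl.} 596 (2020). arXiv:1906.11691.

\bibitem{GGMT25} W.~T.~Gowers, B.~Green, F.~Manners, and T.~Tao.
On a conjecture of Marton. \emph{Ann. of Math.} 201 (2025).

\bibitem{GR22} A.~Gruica and A.~Ravagnani.
Common complements of linear subspaces and the sparseness of MRD codes. \emph{SIAM J. Appl. Algebra Geom.} 6 (2022).

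\bibitem{GRSZ23} A.~Gruica, A.~Ravagnani, J.~Sheekey, and F.~Zullo.
Rank-metric codes, semifields, and the average critical problem. \emph{SIAM J. Discrete Math.} 37 (2023). arXiv:2201.07193.

\bibitem{KV83} V.~A.~Kaimanovich and A.~M.~Vershik.
Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983).

\bibitem{Lam25} A.~Lampert.
Slice rank and analytic rank for trilinear forms. \emph{Discrete Anal.} 2025, Paper No.~25.

\bibitem{NZ26} G.~P.~Nagy and Y.~Zhou.
Semifields in prime dimensions and counterexamples to Kaplansky's conjecture. arXiv:2609.32651.

\bibitem{RW20} O.~Roche-Newton and A.~Warren.
Arcs in $\F_q^2$. arXiv:2003.03656.

\bibitem{SKO22} M.~Shi, D.~S.~Krotov, and F.~\"Ozbudak.
Constructing MRD codes by switching. arXiv:2211.00298.

\bibitem{Tao10} T.~Tao.
Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.} 19 (2010).

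\end{thebibliography}
\end{document}
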